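\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Non-abelian symmetries in arbitrary complexity]{Non-abelian symmetries of torus manifolds and of torus actions of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

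\subjclass[2020]{Primary 57S15, 57S25}
\keywords{torus manifolds, complexity, blow ups, compact non-abelian Lie groups}

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$. We classify torus manifolds with $G$-action up to equivariant diffeomorphism in terms of actions of abelian groups, for every $G$ and every fundamental group. This completes Wiemeler's classification by admissible 5-tuples. If $G$ has $d$ factors $SO(2l)$, then up to $2^{d\,b_1(M)}$ different $G$-manifolds share the 5-tuple of $M$, and this number is attained.

The classification is the case $c=0$ of a theorem on arbitrary almost effective actions. If the principal orbit $G/H$ has dimension $\rank G+\rank H+2c$, then the action is classified by a marked manifold with an action of a group of semi-simple rank at most $4c$, and at most $3c$ if $T$ has a fixed point. Both bounds for this reduction are sharp for every $c$.
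\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $T\subset G$ a maximal torus. A \emph{torus manifold with $G$-action} is a closed connected orientable manifold $M$ of dimension $2\rank G$ on which $G$ acts smoothly and almost effectively with $M^T\neq\emptyset$.

Kuroki \cite{Ku1,Ku2} classified these manifolds when $\dim M/G\leq 1$. The general case was studied by Wiemeler \cite{W}. He showed that $G$ may be replaced by
\[
\tilde G=\prod SU(l_i+1)\times\prod SO(2l_i+1)\times\prod SO(2l_i)\times T^{l_0}.
\]
Kuroki and Masuda \cite{KM} later recovered the list of simple factors by means of root systems. Let $\tilde G'\subset\tilde G$ be obtained by replacing each $SO(2l_i)$ by $U(l_i)$. Wiemeler's \emph{admissible 5-tuple} of $M$ is a complete invariant of the $\tilde G'$-action \cite[Theorem 8.5]{W}, and it determines the $\tilde G$-action if $M$ is simply connected \cite[Theorem 6.3]{W}. In the presence of factors $SO(2l_i)$ these theorems give neither a complete invariant for general $M$ nor a realization of the invariants by $\tilde G$-actions.

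In this article we give a one-to-one classification for all $G$ and all $M$. We obtain it from a theorem which assumes nothing about the dimension, the fixed points, the compactness or the orientability of $M$. Some notation is needed to state it.

For a connected $G$-manifold $M$ with principal isotropy group $H$ put
\[
c(M)=\tfrac12\left(\dim G/H-\rank G-\rank H\right).
\]
For almost effective actions this is a non-negative integer, and
\begin{equation}\label{eq:c}
2c(M)\leq\dim M-\dim T-\dim T_x\qquad\text{for all }x\in M
\end{equation}
(see section~\ref{sec:action}). So if $M^T\neq\emptyset$, then $c(M)$ is at most the complexity $\frac12\dim M-\dim T$ of the torus action. We have $c(M)=0$ for torus manifolds, and more generally whenever the $T$-action is isotropy-maximal or almost isotropy-maximal \cite{I,DES}.

A factor $G_i=SO(n)$ or $SU(n)$, $n\geq3$, is called \emph{standard} if it acts non-trivially and all isotropy groups contain a conjugate of $SO(n-1)$ or $SU(n-1)$, respectively. For $SU(2)$ a separate condition is used (Definition~\ref{def:standard}). To these three kinds of factors we attach the groups $W_i=\Z_2$, $S^1$ and $N_{SU(2)}S^1$. A \emph{marked manifold} for a product containing the $W_i$ is a manifold with an action of this product, together with distinguished fixed submanifolds $A_i$ of codimension one or two (Definition~\ref{def:marked}).

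\begin{theorem}[Theorems~\ref{thm:rank} and~\ref{thm:class}]\label{thm:A}
Let $G$ act almost effectively on a connected manifold $M$.
\begin{enumerate}
\item The action of a finite cover of $G$ factors through a group
\[
\tilde G=G_1\times\dots\times G_k\times G_0\times Z,
\]
where $G_1,\dots,G_k$ are standard, $Z$ is a torus acting effectively, and $G_0$ is semi-simple with $\rank G_0\leq4c(M)$. If $M^T\neq\emptyset$, then $\rank G_0\leq3c(M)$. Both bounds are sharp for every value of $c(M)$.
\item For each such product, the equivariant diffeomorphism classes of connected $\tilde G$-manifolds for which $G_1,\dots,G_k$ are standard correspond bijectively to the isomorphism classes of marked $W_1\times\dots\times W_k\times G_0\times Z$-manifolds.
\end{enumerate}
\end{theorem}

If $c(M)=0$, then $G_0$ is trivial and the marked manifold reduces to an \emph{admissible datum} $(\psi,N,(A_i))$ (Definition~\ref{def:datum}). Here $N$ is a manifold, not necessarily connected, with commuting actions of $Z$ and of one involution $\sigma_i$ for each orthogonal factor. Moreover, $\psi$ consists of one homomorphism $S^1\to Z$ for each unitary factor.

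\begin{theorem}[Theorems~\ref{thm:zero} and~\ref{thm:torus}]\label{thm:B}
Let $\tilde G=G_1\times\dots\times G_k\times Z$. The connected $\tilde G$-manifolds with $c(M)=0$, for which all $G_i$ are standard and $Z$ acts effectively, are classified by the admissible data for $\tilde G$, and every admissible datum occurs. If $d$ is the number of factors $SO(2l)$, then a datum belongs to a torus manifold if and only if
\begin{enumerate}
\item $N$ is compact of dimension $2\dim Z+d$,
\item some point of $N^Z$ lies in $A_i$ for all factors $G_i=SO(2l_i)$,
\item $N-\bigcup A_i$ has an orientation which $\sigma_i$ multiplies by $(-1)^{n_i}$, for all factors $G_i=SO(n_i)$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:A}, this covers every torus manifold with $G$-action. We also determine what the 5-tuple forgets, namely a class $w(M)\in H^1(M;\Z_2)^d$.

\begin{theorem}[Theorem~\ref{thm:w}, Corollary~\ref{cor:count}]\label{thm:C}
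Two torus manifolds $M,M'$ with $\tilde G$-action are equivariantly diffeomorphic if and only if some $\tilde G'$-equivariant diffeomorphism pulls $w(M')$ back to $w(M)$. At most $2^{d\,b_1(M)}$ equivariant diffeomorphism types have the 5-tuple of $M$. This bound is attained for all $d\geq1$ and all values of $b_1(M)$.
\end{theorem}

Thus simple connectivity in \cite[Theorem 6.3]{W} can be weakened to $b_1(M)=0$, but it cannot be omitted, already in dimension six.

As in \cite{W}, to classify means here to reduce to a smaller group. We do not classify the torus actions which remain (see \cite{W2,KK} for the locally standard case). For $c(M)>0$ the action of $G_0$ is also part of the data.

Removing one factor at a time by blowing up its fixed points is the method of \cite{W}. Theorem~\ref{thm:one} below is due to Wiemeler for torus manifolds and the factors $SU(l+1)$ and $SO(2l+1)$. For a single orthogonal or unitary group whose orbits are spheres and points, it is a form of the classical theory of J\"anich \cite{J}; see also \cite{D}. Reductions to the fixed set of a subgroup appear in \cite{H,GS}. The inequality \eqref{eq:c} goes back to Bredon \cite[p.~194]{B}; see also \cite{P}. The pairs $(G,H)$ with $c=0$ are those on Kr\"amer's list of multiplicity free subgroups \cite{Kr}. We differ from \cite{W} in finding the factors from the principal orbit instead of the characteristic submanifolds, and in allowing the reduced manifold to be disconnected and not a torus manifold.

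Section~\ref{sec:standard} describes the local structure of standard factors, and section~\ref{sec:action} bounds the rank of the other factors. In section~\ref{sec:blow} one standard factor is removed. Section~\ref{sec:even} compares $SO(2l)$ with $U(l)$. The classification is proved in section~\ref{sec:class}. An appendix contains a lemma on subalgebras of small codimension.

\section{Standard factors}\label{sec:standard}

Manifolds and actions are smooth, and manifolds have no boundary unless otherwise stated. A manifold with an action of a compact Lie group may be disconnected, but its orbit space is always assumed to be connected. Lie algebras are denoted by the corresponding gothic letters.

Let $G=G_1\times K$, where $K$ is any compact Lie group and $G_1$ is of one of the following types.
\begin{center}
\begin{tabular}{|c||c|c|c|}
type&I&II&III\\\hline\hline
$G_1$&$SO(n)$, $n\geq3$&$SU(m)$, $m\geq3$&$SU(2)=Sp(1)$\\\hline
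$V$&$\R^n$&$\C^m$&$\HH$\\\hline
$\ell\subset V$&$\R e_1$&$\C e_1$&$\C$\\\hline
$L$&$SO(n-1)$&$SU(m-1)$&$1$\\\hline
$P$&$S(O(1)\times O(n-1))$&$S(U(1)\times U(m-1))$&$S^1\cup\qj S^1$\\\hline
$W=P/L$&$\Z_2$&$S^1$&$S^1\cup\qj S^1$\\\hline
$C\subset W$&$\Z_2$&$S^1$&$S^1$
\end{tabular}
\end{center}
The group $G_1$ acts on $V$ from the left, and scalars from $\ell=\R$ or $\C$ act from the right. The unit sphere of $V$ is $S(V)=G_1/L$. The group $C$ is the stabilizer of $\ell$ modulo $L$, and it acts on $\ell$ as the group of unit scalars. Let $p_1:\g\to\g_1$ be the projection.

\begin{definition}\label{def:standard}
Let $M$ be a $G$-manifold. A factor $G_1$ of type I or II is \emph{standard} if it acts non-trivially and every isotropy group contains a conjugate of $L$. A factor of type III is \emph{standard} if it has a three-dimensional orbit and $\dim p_1(\g_x)=1$ for all $x\in M-M^{G_1}$.
\end{definition}

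\begin{lemma}\label{lem:local}
Let $G_1$ be standard.
\begin{enumerate}
\item There is a canonical smooth map $\pi:M-M^{G_1}\to G_1/P$ which is $G_1$-equivariant and $K$-invariant. In particular, $M-M^{G_1}=G_1\times_P\pi^{-1}(eP)$.
\item Each $x\in M^{G_1}$ has a neighborhood which is $G_1$-equivariantly diffeomorphic to $V\times U$, with trivial action on an open set $U$ of a Euclidean space, and in which $\pi^{-1}(eP)=(P\ell-0)\times U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In types I and II the $L$-module $\g_1/\f l$ is $\R^{n-1}$ or $\R\oplus\C^{m-1}$, and its non-trivial irreducible summand generates $\g_1$. So a proper subalgebra containing $\f l$ is $\f l$ or $\f p$. Hence, for $x\notin M^{G_1}$, the group $G_x$ contains exactly one conjugate $gLg^{-1}$. Since $P$ is the normalizer of $L$, we may put $\pi(x)=gP$. In type III we identify $G_1/P$ with the space of lines in $\g_1$ and put $\pi(x)=p_1(\g_x)$.

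In all types $\pi$ is $G_1$-equivariant and $K$-invariant, and $G_{x'}\subset G_x$ implies $\pi(x')=\pi(x)$. So $\pi$ is constant on the slices of the $G$-action, and therefore smooth.

(2) Let $\nu$ be the normal space of $M^{G_1}$ at $x$. Since $K$ permutes the components of $M$ transitively, $\nu\neq0$. By (1) there is a $G_1$-equivariant map $S(\nu)\to G_1/P$.

In types I and II it suffices to show that $\nu\cong V$. We have a fiber bundle
\[
S(\nu^L)\to S(\nu)\to G_1/P.
\]
In type I the base is $\R P^{n-1}$ and the total space is simply connected. So the fiber is $S^0$. In type II the base is $\C P^{m-1}$ and the total space is $2$-connected. So the fiber has fundamental group $\Z$ and is $S^1$. In both cases $\dim\nu=\dim V$. Every irreducible summand of $\nu$ is non-trivial and has a non-zero $L$-fixed vector. Hence it is a space of spherical harmonics on $G_1/L=S(V)$. The real irreducible spaces of harmonics of degree at least two have dimension greater than $\dim V$. Thus $\nu\cong V$.

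In type III we have $\dim\nu\geq3$, so the map $S(\nu)\to\R P^2$ lifts to an equivariant map to $S^2$. The generator of $H^4(BG_1;\Q)$ is, up to sign, the square of a class of degree two in $H^*_{G_1}(S^2;\Q)$, and hence also in $H^*_{G_1}(S(\nu);\Q)$. If $\dim\nu\geq5$, the Gysin sequence shows that $H^2_{G_1}(S(\nu);\Q)=0$ and that $H^4(BG_1;\Q)$ injects into $H^4_{G_1}(S(\nu);\Q)$. This is a contradiction. Moreover $\nu\neq\R^3$, because the three-dimensional $G_1$-orbits are dense. So $\nu=\HH$.

The slice at $x$ is a representation $\HH\oplus\nu_0$ of $G_x=G_1\times K_x$, where $G_1$ acts trivially on $\nu_0$. The group $K_x$ acts on $\HH$ by right multiplication through a homomorphism $\rho:K_x\to Sp(1)$. For $q\neq0$ and $z\in\nu_0$ we get
\[
p_1(\g_{(q,z)})\subset p_1(\g_{(q,0)})=q\,\rho(\f k_x)\,q^{-1}.
\]
Both sides are lines. After changing the identification $\nu=\HH$ we may assume $\rho(\f k_x)=\R\qi$. Then $\pi(q,z)=\R\,q\qi q^{-1}$, which equals $\R\qi$ exactly for $q\in\C\cup\qj\C=P\ell$. A local section of $K\to K/K_x$ now gives the required chart.
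\end{proof}

\section{The $G$-action on $M$}\label{sec:action}

In this section $G$ is connected and acts almost effectively on a connected manifold $M$ with principal isotropy group $H$. For a compact Lie algebra $\f k$ put
\[
u(\f k)=\tfrac12(\dim\f k-\rank\f k),\qquad b(\f k)=\tfrac12(\dim\f k+\rank\f k).
\]
These are integers, and they are additive in direct sums. With $c(\g,\h)=u(\g)-b(\h)$ we have $c(M)=c(\g,\h)$. The inequality \eqref{eq:c} follows from the next lemma, which is known \cite{B,P}.

\begin{lemma}
For all $x\in M$ we have $\rank G_x-\rank H\leq\dim M/G$.
\end{lemma}

\begin{proof}
We use induction on $\dim M/G$, without assuming effectiveness. Let $\nu$ be the slice at $x$. If $\dim\nu\leq1$, then $\g_x$ is conjugate to $\h$. Otherwise $G_x^0$ acts on $S(\nu)$ with cohomogeneity $\dim M/G-1$ and with principal isotropy algebra conjugate to $\h$. A unit vector in a weight space has an isotropy group of rank at least $\rank G_x-1$. The induction hypothesis at this vector gives the claim.
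\end{proof}

\begin{theorem}\label{thm:rank}
The action of a finite cover of $G$ factors through
\[
\tilde G=G_1\times\dots\times G_k\times G_0\times Z,
\]
with $G_1,\dots,G_k$ standard, $Z$ a torus acting effectively, and $G_0$ semi-simple of rank at most $4c(M)$. If $M^T\neq\emptyset$, then $\rank G_0\leq3c(M)$. Neither bound can be lowered, for any value of $c(M)$.
\end{theorem}

\begin{proof}
We may assume that $G$ is a product of a torus $Z$ acting effectively and of simply connected simple groups $G_\alpha$ of ranks $r_\alpha$. Let $p_\alpha:\g\to\g_\alpha$ be the projections. Write $\h=\f a\oplus\bigoplus\s$, where $\f a$ is the center and $\s$ runs through the simple ideals. Put $\h_\alpha=p_\alpha(\h)$ and $\f a_\alpha=p_\alpha(\f a)$. We write $\s\to\alpha$ if $p_\alpha(\s)\neq0$, and we let $q(\s)$ be the number of such $\alpha$. Define
\[
c_\alpha=u(\g_\alpha)-\dim\f a_\alpha-\sum_{\s\to\alpha}\frac{b(\s)}{q(\s)},\qquad c_*=\sum_\alpha\dim\f a_\alpha-\dim\f a.
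\]
Then
\begin{equation}\label{eq:sum}
c(M)=c_*+\sum_\alpha c_\alpha.
\end{equation}
The algebra $\h$ contains no non-zero ideal of $\g$. In particular $\f a$ injects into $\bigoplus\f a_\alpha$, so $c_*\geq0$.

Every isotropy group contains a conjugate of $H$. Hence a factor $SU(m)$, $m\geq3$, is standard if $\h\supset\su(m-1)$. Likewise, if $\mathrm{Spin}(n)$ is a factor and $\h\supset\so(n-1)$, then it acts through a standard factor $SO(n)$, because $\mathrm{Spin}(n-1)$ contains the kernel of the covering. We now go through the simple factors.

\emph{Case 1: $\h_\alpha=\g_\alpha$.} There is exactly one $\s\to\alpha$. It is isomorphic to $\g_\alpha$, and $q=q(\s)\geq2$. So
\[
c_\alpha=u(\g_\alpha)-\frac{u(\g_\alpha)+r_\alpha}{q}\geq\frac{u(\g_\alpha)-r_\alpha}{2}.
\]
If $\g_\alpha\neq\su(2),\su(3)$, then $u(\g_\alpha)\geq2r_\alpha$ and therefore $r_\alpha\leq2c_\alpha$. For $\su(3)$ we get $r_\alpha\leq4c_\alpha$. For $\su(2)$ we have $c_\alpha=1-2/q$, so $r_\alpha\leq3c_\alpha$ if $q\geq3$.

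If $\g_\alpha=\su(2)$ and $q=2$, then $c_\alpha=0$. Let $\beta$ be the other index with $\s\to\beta$. If $\g_\beta=\su(2)$, then $(\g_\alpha\oplus\g_\beta,\s)\cong(\so(4),\so(3))$ and we obtain a standard factor $SO(4)$. Otherwise $\h_\beta\neq\g_\beta$, and we say that $\alpha$ is \emph{attached} to $\beta$.

\emph{Case 2: $\h_\alpha\neq\g_\alpha$ and $(\g_\alpha,\h_\alpha)\neq(\su(2),\f u(1))$.} Let $t_\alpha$ be the number of $\s\to\alpha$ with $q(\s)\geq2$. At most $t_\alpha$ indices are attached to $\alpha$. Since $b(\s)\geq2\rank\s$, we have
\[
c_\alpha=c(\g_\alpha,\h_\alpha)+\sum_{\s\to\alpha}\Big(1-\frac1{q(\s)}\Big)b(\s)\geq c(\g_\alpha,\h_\alpha)+\sum_{\s\to\alpha,\ q(\s)\geq2}\rank\s.
\]
We claim that either $G_\alpha$ gives a standard factor, $t_\alpha=0$ and $c_\alpha\geq0$, or
\begin{equation}\label{eq:attached}
r_\alpha+t_\alpha\leq3c_\alpha.
\end{equation}
If $3c(\g_\alpha,\h_\alpha)\geq r_\alpha$, then \eqref{eq:attached} is clear. Otherwise the pair is listed in Lemma~\ref{lem:lie}. Then $c(\g_\alpha,\h_\alpha)\geq0$, $r_\alpha\geq2$, and each simple ideal of $\h_\alpha$ has rank at least $r_\alpha-1$. If $t_\alpha\geq1$, this gives
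\[
3c_\alpha\geq3t_\alpha(r_\alpha-1)\geq t_\alpha(r_\alpha+1)\geq r_\alpha+t_\alpha.
\]
If $t_\alpha=0$, then $\h\supset[\h_\alpha,\h_\alpha]$, and we obtain a standard factor.

\emph{Case 3: $(\g_\alpha,\h_\alpha)=(\su(2),\f u(1))$.} Here $c_\alpha=0$. Call $\alpha$ \emph{tied} if there is an index $\beta\neq\alpha$ with $\f a\cap\ker p_\beta\subset\ker p_\alpha$.

There are at most $2c_*$ tied indices. To see this, choose one such $\beta(\alpha)$ for each tied $\alpha$. The cycles of $\alpha\mapsto\beta(\alpha)$ are disjoint and have length at least two. Remove one element of each cycle from the set of tied indices. The remaining set $E$ contains at least half of them. Iterating $\beta$ leads from any element of $E$ to an index outside $E$. Hence $\f a$ injects into $\bigoplus_{\alpha\notin E}\f a_\alpha$, and so $\#E\leq c_*$.

Now let $\alpha$ not be tied, and let $x\notin M^{G_\alpha}$. We show that $\dim p_\alpha(\g_x)=1$. We may assume $\g_x\supset\h$. If the claim fails, then $p_\alpha(\g_x)=\g_\alpha$. So $\g_x=\s'\oplus(\g_x\cap\ker p_\alpha)$ for a simple ideal $\s'$ of $\g_x$. Since $x$ is not fixed by $G_\alpha$, we have $\s'\neq\g_\alpha$, and hence $p_\beta(\s')\neq0$ for some $\beta\neq\alpha$. The ideal $\g_x\cap\ker p_\beta$ then commutes with $\s'$, so it lies in $\ker p_\alpha$. Thus $\alpha$ is tied, a contradiction.

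It follows that $G_\alpha$ is standard of type III if it has a three-dimensional orbit. If not, all its isotropy groups contain a circle, and it acts through a standard factor $SO(3)$.

Let $G_0$ be the product of those $G_\alpha$ which were not assigned to a standard factor above. All terms in \eqref{eq:sum} are non-negative, and \eqref{eq:attached} accounts for the attached indices. Adding the estimates gives $\rank G_0\leq4c(M)$. It gives $\rank G_0\leq3c(M)$ unless $\h_\alpha=\g_\alpha=\su(3)$ for some $\alpha$.

Suppose that this happens and that $x\in M^T$. For every $y\in M$, the algebra $\g_y\cap\g_\alpha$ is an ideal of $p_\alpha(\g_y)=\g_\alpha$, so it is $0$ or $\g_\alpha$. Therefore $G_\alpha$ fixes $x$, and it acts non-trivially on $T_xM$. Since $r_\alpha=2$, a non-zero vector in a weight space of non-zero weight has an isotropy algebra in $\g_\alpha$ which is neither $0$ nor $\g_\alpha$. This contradiction proves the second bound.

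For sharpness, let $(SU(3)\times SU(3))^c$ act on $SU(3)^c$ by left and right translations, and let $Sp(3)^c$ act on $(\HH P^2)^c$. Both actions have $c(M)=c$ and no standard factor. The ranks are $4c$ and $3c$, and the second action has $T$-fixed points.
\end{proof}

\section{Blowing up and blowing down}\label{sec:blow}

We return to $G=G_1\times K$ and the notation of section~\ref{sec:standard}.

\begin{definition}\label{def:pair}
Let a compact Lie group act on a manifold $N$, and let $C=\Z_2$ or $S^1$ be a normal subgroup. A \emph{$C$-marking} is an invariant, possibly empty, union of components of $N^C$ along which the normal representation of $C$ is $\ell$. That is, these components have codimension one if $C=\Z_2$, and codimension two and weight $\pm1$ if $C=S^1$.

A \emph{marked pair} $(N,A)$ for $G_1$ is a $W\times K$-manifold $N$ with a $C$-marking $A$. In type III we require in addition that $C$ acts non-trivially and that every isotropy algebra of $W\times K$ projects onto $\f w$.
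\end{definition}

\begin{lemma}\label{lem:whitney}
Let $f$ be a smooth $C$-equivariant map from an invariant neighborhood of $(0,u_0)\in\ell\times U$ to $\ell\times U'$. Then near $(0,u_0)$
\[
f(v,u)=\big(v\,a(|v|^2,u),\,h(|v|^2,u)\big),
\]
where $a$ is a smooth scalar function and $h$ is smooth. The same formula extends $f$ to a smooth $G_1$-equivariant map near $(0,u_0)\in V\times U$.
\end{lemma}

\begin{proof}
For real $v$ the first component of $f$ is odd in $v$ and the second is even. By Whitney's theorem \cite{Wh}, a smooth function which is even in $v$ is a smooth function of $v^2$ and the other variables. This gives the formula for real $v$, and equivariance gives it on $\ell$.
\end{proof}

\begin{theorem}\label{thm:one}
The category of $G$-manifolds for which $G_1$ is standard is equivalent to the category of marked pairs for $G_1$. The morphisms are the equivariant diffeomorphisms, which in the second category must identify the markings.

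If $M$ corresponds to $(N,A)$, there is a $P\times K$-equivariant immersion $\iota:N\to M$ with $\iota^{-1}(M^{G_1})=A$. It induces a homeomorphism $N/W\to M/G_1$ and a diffeomorphism $G_1\times_P(N-A)\to M-M^{G_1}$.
\end{theorem}

\begin{proof}
Let $M$ be given and put $N^\circ=\pi^{-1}(eP)$. Embed $N^\circ$ in the Grassmann bundle of $TM$ by $x\mapsto T_xN^\circ$. Let $N$ be the closure of the image, $\iota:N\to M$ the projection, and $A=\iota^{-1}(M^{G_1})$. Over a chart as in Lemma~\ref{lem:local}, $N$ is $\ell\times U$ in types I and II, so that $N=M^L$. In type III it is the disjoint union of $\ell\times U$ and $\qj\ell\times U$. It follows that $(N,A)$ is a marked pair and that $\iota$ has the stated properties. The two extra conditions in type III are those of Definition~\ref{def:standard}. The construction is functorial.

Conversely, let $(N,A)$ be a marked pair. Let $M$ be the set obtained from $G_1\times_PN$ by collapsing each $G_1$-orbit in $G_1\times_PA$ to a point. It contains the manifold $G_1\times_P(N-A)$. We construct charts at the other points.

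Around $y\in A$ choose a $C$-equivariant open embedding $\phi:\ell\times U\to N$ with $\phi^{-1}(A)=0\times U$. In type III we have $\qj y\neq y$. Otherwise $\qj$, which inverts $C$, would act on the normal plane at $y$ as a reflection, although $\qj^2=-1$ acts non-trivially there. So in type III we can, and do, require that the image of $\phi$ be disjoint from its translate by $\qj$. Define
\[
\Phi:V\times U\to M,\qquad\Phi(gv,u)=[g,\phi(v,u)]\qquad(g\in G_1,\ v\in\ell).
\]
Since $V-0=(G_1/L)\times_C(\ell-0)$, this map is well defined, injective and $G_1$-equivariant. On $(V-0)\times U$ it is an open embedding into $G_1\times_P(N-A)$.

Let $f:(N,A)\to(N',A')$ be a $W$-equivariant diffeomorphism. We claim that the map $[g,y]\mapsto[g,f(y)]$ is smooth with respect to any two charts $\Phi,\Phi'$. Only the points $(0,u)$ have to be considered. If $f\phi(0,u)$ lies in the image of $\phi'$, apply Lemma~\ref{lem:whitney} to $\phi'^{-1}f\phi$. Otherwise we are in type III, and $f\phi(0,u)$ lies in the image of the $C$-equivariant embedding $\phi''(v,u')=\qj^{-1}\phi'(\bar v,u')$. The associated chart is $\Phi''(v,u')=\Phi'(v\qj^{-1},u')$. It differs from $\Phi'$ by a linear map, so we are back in the first case.

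For $f=\mathrm{id}$ the claim shows that the charts are compatible. The resulting topology is Hausdorff. Indeed, $M\to N/W$ is continuous, and two distinct points with the same image lie in the open Hausdorff subset $G_1\times_P(N-A)$. So $M$ is a smooth $G_1$-manifold which depends functorially on $(N,A)$. The same argument, with local coordinates of $K$ among the variables $u$, shows that $K$ acts smoothly.

The isotropy group of $[1,y]$, $y\notin A$, is the preimage of $(W\times K)_y$ in $P\times K$. Hence $G_1$ is standard, and $\pi$ is the projection of $G_1\times_P(N-A)$ to $G_1/P$. The charts $\Phi$ are therefore charts as in Lemma~\ref{lem:local}, and the first construction returns $(N,A)$.

Finally, start with $M$ and apply both constructions. The natural map $[g,y]\mapsto g\iota(y)$ is an equivariant bijection onto $M$. It is a diffeomorphism away from the fixed points by Lemma~\ref{lem:local}(1), and it is the identity in the charts given by Lemma~\ref{lem:local}(2).
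\end{proof}

In types I and II, $G_1\times_PN$ is the real or complex blow up of $M$ along $M^{G_1}$.

\section{The factors $G_i=SO(2l_i)$}\label{sec:even}

Let $M$ be a torus manifold with $G$-action. By \eqref{eq:c} and Theorem~\ref{thm:rank} we may assume that $G=G_1\times\dots\times G_k\times Z$ with all $G_i$ standard. Number the factors so that the even orthogonal ones are $G_i=SO(2l_i)$, $i\leq d$. Let $G'\subset G$ be obtained by replacing them by $U(l_i)$.

For $i\leq d$, Lemma~\ref{lem:local} gives a map $\pi_i:M-M^{G_i}\to\R P^{2l_i-1}$. Since $M^{G_i}$ has codimension $2l_i\geq4$, the pull-back of the generator of $H^1(\R P^{2l_i-1};\Z_2)$ extends uniquely to a class $w^{(i)}\in H^1(M;\Z_2)$. Put
\[
w(M)=(w^{(1)},\dots,w^{(d)}).
\]
Let $R$ be the image of $H^1(M;\Z)$ in $H^1(M;\Z_2)$. It has order $2^{b_1(M)}$. By an \emph{extension} we mean any $G$-action on $M$ which restricts to the given $G'$-action.

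\begin{theorem}\label{thm:w}
The factors $G_1,\dots,G_d$ are standard for every extension. The classes $w$ of the extensions are exactly the elements of the coset $w(M)+R^d$. Two extensions with the same class are equivariantly diffeomorphic.
\end{theorem}

\begin{proof}
Let $i\leq d$, $l=l_i$ and $x\in M^T$. For the given action $x$ is fixed by $G_i$, since $P$ has rank $l-1$. So as a $U(l)$-module $T_xM$ is the sum of $\C^l$ and a trivial module. The center of $U(l)$ acts with weight two on $\so(2l)/\f u(l)$. Hence $x$ is fixed by $G_i$ for every extension. The $G_i$-module $T_xM$ is determined by its restriction to a maximal torus of $U(l)$, so it is the sum of $\R^{2l}$ and a trivial module. Thus the principal isotropy group of $G_i$ is $SO(2l-1)$, and $G_i$ is standard. In particular its orbits are the $U(l)$-orbits.

Let $\Lambda\cong(S^1)^d$ be the center of $\prod_{i\leq d}U(l_i)$, and let $\bar\Lambda=(S^1/\pm1)^d$. For a smooth invariant map $\mu=(\mu_i):M\to\bar\Lambda$ put
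\begin{equation}\label{eq:twist}
g*x=(\lambda^{-1}g\lambda)x,\qquad\text{where }\lambda\in\Lambda\text{ lifts }\mu(x).
\end{equation}
This does not depend on the lift and defines an extension. Its maps to the projective spaces are $\mu_i\pi_i$.

We claim that every extension is of this form. Let $\pi_i'$ be its maps. For $x\notin M^{G_i}$ the identity component of $U(l)_x$ is conjugate to $U(l-1)$. Its fixed line in $\C^l$ contains both real lines $\pi_i(x)$ and $\pi_i'(x)$. Since $S^1/\pm1$ acts freely on $\R P^{2l-1}$, there is a unique smooth map $\mu_i:M-M^{G_i}\to S^1/\pm1$ with $\pi_i'=\mu_i\pi_i$. It is $G'$-invariant.

At a point of $M^{G_i}$ take charts $\R^{2l}\times U$ for the two actions. The transition map is $U(l)$-equivariant. By Lemma~\ref{lem:whitney}, applied to its restriction to the fixed set of $U(l-1)$, it has the form $(v\,a(|v|^2,u),h(|v|^2,u))$. The complex function $a$ has no zero, because the transition map is a diffeomorphism. So $\mu_i=\pm a/|a|$ extends smoothly to $M$.

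An extension is determined by its maps $\pi_i'$, since these restrict to equivariant coverings on the non-trivial $U(l_i)$-orbits and $G_i$ is connected. This proves the claim.

The orbits of $S^1/\pm1$ in $\R P^{2l-1}$ are projective lines. Therefore \eqref{eq:twist} changes $w^{(i)}$ by the reduction mod $2$ of the class $[\mu_i]\in H^1(M;\Z)$. Every integral class arises in this way. Indeed, represent it by a $G$-invariant closed form $\omega$. For $X\in\g$ the function $\omega(X_M)$ is constant by Cartan's formula. It vanishes, because $M^T\neq\emptyset$ implies that the vector field $X_M$ has a zero. So integration of $\omega$ gives an invariant map to the circle.

Finally suppose that \eqref{eq:twist} does not change $w$. Then $\mu$ lifts to a smooth map $\lambda:M\to\Lambda$, which is invariant because the orbits are connected. The diffeomorphism $F(x)=\lambda(x)x$ satisfies $F(g*x)=gF(x)$. Any extension may be taken as the given action, so the last statement follows.
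\end{proof}

\begin{cor}\label{cor:count}
A $G$-manifold $M'$ is equivariantly diffeomorphic to $M$ if and only if there is a $G'$-equivariant diffeomorphism $f:M\to M'$ with $f^*w(M')=w(M)$. The $G$-types which have the $G'$-type of $M$ correspond bijectively to the orbits of the group of $G'$-equivariant diffeomorphisms of $M$ on $w(M)+R^d$.

Their number is at most $2^{d\,b_1(M)}$. For all $d\geq1$ and $b\geq0$ there is a torus manifold with $b_1(M)=b$ for which equality holds.
\end{cor}

\begin{proof}
Transporting actions along $f$ reduces everything except the last sentence to Theorem~\ref{thm:w}.

Let $Q$ be a sphere with $b+1$ holes, made into a surface with corners such that the $j$-th boundary circle has $2j$ corners. Label the edges alternately by $1$ and $2$. Choose smooth functions $f_1,f_2\geq0$ on $Q$ such that $f_a$ vanishes exactly on the edges with label $a$, and to first order there. Then
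\[
M_1=\{(q,v,z)\in Q\times\R^{2l_1}\times\C;\ |v|^2=f_1(q),\ |z|^2=f_2(q)\}
\]
is a closed connected manifold. It is orientable because it is a regular level set. It is a torus manifold with $SO(2l_1)\times S^1$-action. Its orbit space is $Q$, and its fixed points correspond to the corners.

The principal orbits form $\mathring Q\times S^{2l_1-1}\times S^1$, and their complement has codimension two. The circle factor bounds a disc in $M_1$. Hence the projection induces an isomorphism $\pi_1(M_1)\cong\pi_1(Q)$. A $U(l_1)\times S^1$-equivariant diffeomorphism of $M_1$ induces a homeomorphism of $Q$ which permutes the corners, and which therefore preserves each boundary circle. So it acts trivially on $H^1(M_1;\Z_2)$.

Let $M=M_1\times S^{2l_2}\times\dots\times S^{2l_d}$, with the linear actions of $SO(2l_i)$ on the spheres. The fixed set of $\prod_{i\geq2}U(l_i)$ is a union of copies $M_1\times\{\mathrm{pt}\}$. Their inclusions all induce the same isomorphism on $H^1(\,\cdot\,;\Z_2)$, and a $G'$-equivariant diffeomorphism permutes them. So it acts trivially on $H^1(M;\Z_2)$, and there are $2^{db}$ orbits.
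\end{proof}

For $d=b=1$ and $l_1=2$ this gives two six-dimensional torus manifolds with $SO(4)\times S^1$-action which have the same 5-tuple and are not equivariantly diffeomorphic.

\section{Classification}\label{sec:class}

\subsection{Marked manifolds}

Let $G=G_1\times\dots\times G_k\times K$, with each $G_i$ of type I, II or III and $K$ compact. Put $\bar G=W_1\times\dots\times W_k\times K$.

\begin{definition}\label{def:marked}
A \emph{marked $\bar G$-manifold} $(N,A_1,\dots,A_k)$ is a $\bar G$-manifold $N$ with subsets $A_i$ such that
\begin{enumerate}
\item $(N,A_i)$ is a marked pair for $G_i$, where the factors of $\bar G$ other than $W_i$ take the place of $K$,
\item $A_i$ and $A_j$ have no common component for $i\neq j$.
\end{enumerate}
An isomorphism is an equivariant diffeomorphism which maps each $A_i$ onto $A_i'$.
\end{definition}

Condition (2) can be read off from the tangent spaces. For $y\in A_i$ let $\nu_i\subset T_yN$ be the non-trivial $C_i$-summand. It is irreducible. If $y\in A_i\cap A_j$, then $\nu_i\cap\nu_j$ is invariant under the commuting groups $C_i$ and $C_j$. So there are two possibilities. If $\nu_i=\nu_j$, then the components of $A_i$ and $A_j$ through $y$ both equal that of $N^{C_i\times C_j}$. If $\nu_i\cap\nu_j=0$, then $C_j$ acts trivially on $\nu_i$, and the components are different.

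\begin{theorem}\label{thm:class}
The category of $G$-manifolds for which $G_1,\dots,G_k$ are standard, with equivariant diffeomorphisms as morphisms, is equivalent to the category of marked $\bar G$-manifolds and their isomorphisms.

For corresponding objects there is a $\prod P_i\times K$-equivariant immersion $\iota:N\to M$ with $\iota^{-1}(M^{G_i})=A_i$. It induces $N/\bar G\cong M/G$ and
\begin{equation}\label{eq:open}
M-\bigcup M^{G_i}\cong\Big(\prod G_i\Big)\times_{\prod P_i}\Big(N-\bigcup A_i\Big).
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:one} to $G_1,\dots,G_k$ in turn. At the $s$-th step it relates a $G_s\times K'$-manifold $X$ to a marked pair $(Y,A)$, where
\[
K'=W_1\times\dots\times W_{s-1}\times G_{s+1}\times\dots\times G_k\times K.
\]
We have to show that the conditions on the other factors hold for $X$ if and only if they hold for $Y$, and that the markings for $C_1,\dots,C_{s-1}$ correspond. Let $y\in Y$ and $x=\iota(y)$.

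The isotropy algebras of $x$ and $y$ have the same intersection with $\f k'$ and the same projection to $\f k'$. For $y\notin A$ this holds because the first is the preimage of the second in $\f p_s\oplus\f k'$. For $y\in A$ they are $\g_s\oplus\f k'_x$ and $\f w_s\oplus\f k'_y$, and $\f k'_x=\f k'_y$ because $\iota$ is an immersion. On $X$ the intersection and the projection are constant along the $G_s$-orbits, and each of these orbits meets $\iota(Y)$. Standardness of $G_i$ for $i>s$, and the extra conditions of type III for $i<s$, depend only on these two subalgebras. So they are preserved in both directions.

Now fix $i<s$. Let $F$ be the largest $C_i$-marking of $X$. Let $F'$ be the largest $C_i$-marking of $Y$ which has no component in common with $A$. We claim that $\iota^{-1}(F)=F'$ and that $d\iota$ identifies the normal spaces.

Outside $A$ this follows from $X-X^{G_s}=G_s\times_{P_s}(Y-A)$. Let $y\in A$. After moving $y$ by an element of $W_s$ we have
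\[
T_xX=V_s\oplus T_xX^{G_s},\qquad d\iota(T_yY)=\ell_s\oplus T_xX^{G_s}.
\]
If $C_i$ fixes $x$, then $V_s^{C_i}$ is $G_s$-invariant, so it is $0$ or $V_s$. Suppose $x\in F$. Since $\dim V_s\geq3$ and $F$ has codimension at most two, $C_i$ acts trivially on $V_s$. So it preserves $d\iota(T_yY)$, and hence it fixes $y$. It acts trivially on $\ell_s$, so $y\in F'$. Conversely, suppose $y\in F'$. Then $C_i$ acts trivially on $\ell_s$, hence on $V_s$, and $x\in F$. This proves the claim.

The markings in question are the invariant open and closed subsets of $F$ and $F'$. They correspond under the homeomorphism $F'/W_s\to F/G_s$. Since normal spaces are identified, two markings of $X$ have a common component if and only if their preimages in $Y$ do. This completes the step. The statements on $\iota$ follow by composition.
\end{proof}

\subsection{Admissible data}

Now let $K=Z$ be a torus, and put $\Gamma=C_1\times\dots\times C_k\times Z$. This is an abelian subgroup of finite index in $\bar G$. For a factor of type I let $\sigma_i$ be the generator of $C_i$.

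\begin{definition}\label{def:datum}
An \emph{admissible datum} $(\psi,N,(A_i))$ for $G$ consists of
\begin{enumerate}
\item homomorphisms $\psi_i:C_i=S^1\to Z$ for the factors of types II and III, non-trivial in type III,
\item a $\Gamma$-manifold $N$, with $N/\Gamma$ connected, on which $Z$ acts effectively and each circle $C_i$ acts through $\psi_i$,
\item $C_i$-markings $A_i\subset N$, $i=1,\dots,k$, no two of which have a common component.
\end{enumerate}
Two data are \emph{equivalent} if $\psi_i'=\psi_i$ in type II, $\psi_i'=\psi_i^{\pm1}$ in type III, and there is a diffeomorphism $N\to N'$ which commutes with $Z$ and the $\sigma_i$ and maps each $A_i$ onto $A_i'$.
\end{definition}

\begin{theorem}\label{thm:zero}
The equivalence classes of admissible data for $G$ correspond bijectively to the equivariant diffeomorphism classes of connected $G$-manifolds $M$ with $c(M)=0$ for which all $G_i$ are standard and $Z$ acts effectively.
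\end{theorem}

\begin{proof}
Let $M$ correspond to $(\hat N,(\hat A_i))$ under Theorem~\ref{thm:class}, and let $N_0$ be a component of $\hat N$. Since $Z$ is central and $G\iota(N_0)=M$, the torus $Z$ acts effectively on $M$ if and only if it does so on $N_0$. Assume that this is the case.

Let $S$ be the product of the circles among the $C_i$. Let $E$ be the kernel of the action of the torus $S\times Z$ on $N_0$. By \eqref{eq:open}, the principal isotropy algebra of $M$ is isomorphic to $\bigoplus\f l_i\oplus\f e$. The number $u(\g_i)-b(\f l_i)$ is $0$ in type I and $1$ in types II and III. Hence
\[
c(M)=\dim S-\dim E.
\]
We have $E\cap Z=1$. So $c(M)=0$ if and only if $E$ projects isomorphically onto $S$. This means that $S$ acts on $N_0$ through a homomorphism $\psi=(\psi_i):S\to Z$, which is then unique.

Assume $c(M)=0$. The group $\bar G$ permutes the components of $\hat N$ transitively. So the homomorphisms belonging to the other components are obtained from $\psi$ by inverting some $\psi_i$ of type III. These $\psi_i$ are non-trivial, because $C_i$ acts non-trivially. Let $N$ be the union of the components with homomorphism $\psi$, and let $A_i=\hat A_i\cap N$. The stabilizer of $N$ in $\bar G$ is $\Gamma$. Thus $(\psi,N,(A_i))$ is admissible, and
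\[
\hat N=\bar G\times_\Gamma N,\qquad\hat A_i=\bar G\times_\Gamma A_i.
\]
Conversely, these formulas turn every admissible datum into a marked $\bar G$-manifold with $c(M)=0$.

In type III the element $\qj\in W_i$ commutes with $Z$ and the involutions and preserves the markings. It maps $N$ onto the part of $\hat N$ where $\psi_i$ is replaced by $\psi_i^{-1}$. Therefore two data give isomorphic marked manifolds if and only if they are equivalent.
\end{proof}

\subsection{Applications to torus manifolds}

Let $d$ again be the number of factors $SO(2l_i)$.

\begin{theorem}\label{thm:torus}
The manifold $M$ belonging to an admissible datum $(\psi,N,(A_i))$ is a torus manifold with $G$-action if and only if conditions (1)--(3) of Theorem~\ref{thm:B} hold. Every torus manifold with an action of a compact connected Lie group arises in this way, after the group is replaced by a locally isomorphic one.
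\end{theorem}

\begin{proof}
The last statement follows from \eqref{eq:c} and Theorems~\ref{thm:rank} and~\ref{thm:zero}.

The action on $M$ is almost effective, since $Z$ acts effectively and no simple normal subgroup acts trivially. As $M/G\cong N/\Gamma$, the manifold $M$ is compact if and only if $N$ is. Put $N^\circ=N-\bigcup A_i$. Then \eqref{eq:open} reads
\begin{equation}\label{eq:quotient}
M-\bigcup M^{G_i}\cong\Big(\prod S(V_i)\times N^\circ\Big)\Big/\prod C_i,
\end{equation}
where the action is free. The dimension of $S(V_i)/C_i$ is $2\rank G_i-1$ for $G_i=SO(2l_i)$, and $2\rank G_i$ otherwise. So $\dim M=2\rank G$ if and only if $\dim N=2\dim Z+d$.

The subset removed in \eqref{eq:quotient} has codimension at least three. So $M$ is orientable if and only if $\prod S(V_i)\times N^\circ$ has an orientation which is preserved by all $\sigma_i$. The antipodal map of $S^{n_i-1}$ has degree $(-1)^{n_i}$. This gives condition (3).

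Finally, $M^T\neq\emptyset$ if and only if $\g_{\iota(y)}$ has maximal rank for some $y\in N$. This means that $Z$ fixes $y$ and that $\g_{\iota(y)}\cap\g_i$ has maximal rank in $\g_i$ for all $i$. If $Z$ fixes $y$, then so do the circles $C_i$. In that case the intersection is $\g_i$ for $y\in A_i$, and $\f p_i$ otherwise. The algebra $\f p_i$ has maximal rank unless $G_i=SO(2l_i)$. This gives condition (2).
\end{proof}

For semi-simple groups only finite group actions remain.

\begin{cor}
Let $M$ be a torus manifold with an action of a semi-simple group. Then $M$ is equivariantly diffeomorphic to $\prod\C P^{m_i-1}\times M'$. The unitary factors act linearly on the projective spaces, and $M'$ is a torus manifold with an action of the orthogonal factors. The manifolds $M'$ are classified by closed $d$-manifolds $N$ with commuting involutions $\sigma_i$ and connected quotient, together with markings $A_i$ without common components, which satisfy conditions (2) and (3) of Theorem~\ref{thm:B}.
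\end{cor}

\begin{proof}
Here $Z=1$. So there is no factor of type III. For a factor of type II the circle $C_i$ acts trivially and $A_i=\emptyset$, so that this factor splits off as $G_i/P_i=\C P^{m_i-1}$. The rest is Theorem~\ref{thm:torus}.
\end{proof}

\appendix

\section{Lie groups}

All subalgebras below belong to closed subgroups. We use three standard facts.

\begin{enumerate}
\item[(a)] The smallest codimension of a proper subalgebra is $2m-2$ for $\su(m)$, $m\neq4$; it is $n-1$ for $\so(n)$, $n\geq5$; and it is $4r-4$ for $\f{sp}(r)$, $r\geq2$. For $\g_2,\f f_4,\f e_6,\f e_7,\f e_8$ it is $6,16,26,54,112$ \cite{M}.
\item[(b)] In a simple algebra of rank $r$, the only proper subalgebras of maximal rank and codimension at most $2r$ are $\f u(r)\subset\su(r+1)$ and $\so(2r)\subset\so(2r+1)$. In $\so(8)$ the proper subalgebras of maximal rank have codimension at least $12$ \cite{BS}.
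\item[(c)] A subalgebra $\h\subset\su(n)$ which is irreducible on $\C^n$ is conjugate to $\su(n)$, $\so(n)$, $\f{sp}(n/2)$ or $\f{spin}(7)\subset\su(8)$, or it has dimension at most $n^2/4+2$.
\end{enumerate}

We recall how (c) is checked. If $\h$ is not simple, it lies in $\su(p)\oplus\su(q)$ with $pq=n$ and $p,q\geq2$, and $p^2+q^2-2\leq n^2/4+2$. If $\h$ is simple and not on the list, Weyl's dimension formula gives the following lower bounds for $n$. Each of them implies the estimate.
\begin{center}
\begin{tabular}{|c|c||c|c|}
$\h$&$n\geq$&$\h$&$n\geq$\\\hline\hline
$A_1,A_2,A_3$&$4,6,10$&$A_r$, $r\geq4$&$r(r+1)/2$\\\hline
$B_2,B_3,D_4$&$10,21,28$&$B_r$, $r\geq4$&$\min(2^r,\dim\h)$\\\hline
$G_2,F_4$&$7,26$&$C_r$, $r\geq3$&$2r^2-r-1$\\\hline
$E_6,E_7,E_8$&$27,56,248$&$D_r$, $r\geq5$&$\min(2^{r-1},\dim\h)$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:lie}
Let $\g$ be compact and simple of rank $r$, and let $\h$ be a proper subalgebra with $c(\g,\h)<r/3$. Then $(\g,\h)$ is isomorphic to one of
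\[
(\so(n),\so(n-1)),\ n\geq5;\qquad(\su(m),\f u(m-1)),\ m\geq2;
\]
\[
(\su(m),\su(m-1)),\ m\geq5.
\]
For these pairs $c(\g,\h)$ equals $0$, $0$ and $1$, respectively.
\end{lemma}

\begin{proof}
The codimension of $\h$ is
\[
e=r+\rank\h+2c(\g,\h)<8r/3.
\]
By (a), $\g$ is special unitary or orthogonal.

At first let $r\leq3$. Then $c(\g,\h)\leq0$ and $e\leq r+\rank\h$. If $\h$ has maximal rank, apply (b). Otherwise $e<2r$, and (a) forces $\g=\so(6)$, $e=5$ and $\rank\h=2$. Then $\h\cong\so(5)$, and its only non-trivial representation on $\R^6$ gives the standard embedding.

Next let $\g=\su(m)$, $m\geq5$. If $\h$ is irreducible on $\C^m$, then (c) gives $e\geq14$ for $m=5$ and $e\geq(m-2)(m+1)/2$ for $m\geq6$. If $\h$ preserves a subspace of dimension $p$ with $2\leq p\leq m-2$, then $e\geq2p(m-p)\geq4(m-2)$. All these bounds contradict $e<8(m-1)/3$. So $\h$ preserves a line, and we may assume $\h\subset\f u(m-1)$. If $\h$ did not contain $\su(m-1)$, then by (a) it would have codimension at least $r$ in $\f u(m-1)$, and $e\geq3r$. Hence $\h=\su(m-1)$ or $\f u(m-1)$.

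Finally let $\g=\so(n)$, $n\geq8$. Then $e<4n/3$. If $\h$ is reducible on $\R^n$ and not conjugate to $\so(n-1)$, then it lies in some $\so(p)\oplus\so(n-p)$ with $2\leq p\leq n-2$, or properly in $\so(n-1)$. In both cases $e\geq2n-4$, which is too large. If $n=2r$ and $\h$ preserves a complex structure, then $e\geq r(r-1)\geq3r$.

In the remaining case $\h$ is irreducible on $\C^n$. The pair $(\so(8),\f{spin}(7))$ is isomorphic to $(\so(8),\so(7))$ by triality. For all other pairs (c) gives $e\geq n(n-2)/4-2$. This exceeds $4n/3$ if $n\geq9$. If $n=8$, then $e\geq10$ and $c(\g,\h)\leq1$. Thus $\h$ has maximal rank and codimension $10$, which contradicts (b).
\end{proof}

\end{document}
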